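\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Torus}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\de}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\title{Suppression of blow-up in Parabolic-Parabolic Patlak-Keller-Segel\\ via an arbitrarily weak rough differential flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-parabolic Patlak-Keller-Segel system when the cells are displaced along a continuous path $w(t)$ relative to the fluid that carries the chemical. We prove that if $w$ leaves small balls quickly enough, then no solution blows up, in any dimension $d$ and for data of any size. The condition is preserved when $w$ is multiplied by a nonzero constant, so the advection can be arbitrarily weak and is fixed before the data. It holds for almost every continuous path and for fractional Brownian motion with Hurst index $H<1/d$, and its exponent is optimal. The same mechanism makes the 2D Patlak-Keller-Segel-Navier-Stokes system globally well posed for all data. For rougher paths it gives global Leray-Hopf solutions with bounded cell density in 3D. For Brownian motion in the plane we obtain global existence with probability one, at an intensity that depends on the data only through the mass.
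\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider the parabolic-parabolic Patlak-Keller-Segel (PKS) equations \cite{Patlak},\cite{KS} for cells that slip through a moving fluid:
\begin{subequations}\label{PKS}
\begin{align}
&\pa_t n+(u+\dot w(t))\cdot\na n+\na\cdot(n\na c)=\de n,\label{PKSn}\\
&\ep(\pa_t c+u\cdot\na c)=\de c+n-\lambda c,\label{PKSc}\\
&n(0,x)=n_{in}(x),\quad c(0,x)=c_{in}(x),\quad x\in\Omega=\Torus^k\times\rr^{d-k}.
\end{align}
\end{subequations}
The unknowns are the cell density $n$ and the chemical concentration $c$. The parameters satisfy $d\ge2$, $0\le k\le d$, $\ep>0$ and $\lambda\ge0$. The divergence free velocity $u$ transports both species. In addition, the cells are translated along a continuous path $w:[0,\infty)\to\rr^d$. No differentiability of $w$ is needed, because \eqref{PKSn} is read as an equation for $n(t,x+w_t)$.

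One may think of cells on a substrate that vibrates beneath the fluid. A relative velocity of this kind is called a \emph{differential flow} by Mu\~noz-Garc\'ia and Neufeld \cite{MN}, who studied a constant one and suggested that more general ones may prevent singularities. It also occurs in the model of \cite{WWX}, where the same velocity appears in both equations but $\ep$ multiplies only $\pa_tc$. There a uniform flow $\dot V(t)$ leads, after a change of frame, to \eqref{PKS} with $w=(1-\ep^{-1})V$.

The mass $M=\norm{n}_1$ is conserved. Without advection, planar solutions with $M<8\pi$ are global \cite{CC}, and some solutions with $M>8\pi$ blow up \cite{Schweyer}. In higher dimensions blow-up occurs at every mass \cite{Winkler}.

Kiselev and Xu \cite{KX} showed that strong mixing prevents blow-up in the parabolic-elliptic model; see \cite{BH},\cite{IXZ} for shear and cellular flows. The parabolic-parabolic model is harder, since the flow also steepens $\na c$. He \cite{He18} treated strong monotone shear flows under a smallness assumption on $\na c_{in}$, and pointed to the PKS-Navier-Stokes system as the next goal. That system was studied near a strong Couette flow in \cite{ZZZ}, and the smallness assumption was recently removed there in \cite{CCWZ}. Strong time-dependent flows in 3D are treated in \cite{He25}. Strong transport noise delays or prevents blow-up with high probability \cite{FGL},\cite{KT}, although for the noise of \cite{KT} blow-up can keep a positive probability at every amplitude. In each of these works the amplitude is large and is chosen after the data.

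Few results cover all data at once. Hu, Kiselev and Yao \cite{HKY} proved that an arbitrarily weak \emph{active} coupling to Darcy's law removes all singularities from the planar parabolic-elliptic equation; see also \cite{KSar}. Superlinear It\^o noise prevents blow-up too, but it also drives the mass to zero \cite{CZ}. The question we address is whether a \emph{prescribed} and arbitrarily weak advection can remove all singularities, for the parabolic-parabolic system and in every dimension. We show that a differential flow can.

The relevant quantity is the longest time that $w$ spends in a ball of diffusive size,
\[
m(s,t):=\sup_{z\in\Omega}\big|\{\tau\in[s,t]:\ w_\tau\in B(z,\sqrt{t-s})\}\big|.
\]
We assume that for every $T$ there are $\gamma>0$ and $\Gamma<\infty$ such that
\begin{equation}\label{H}
m(s,t)\le\Gamma\,(t-s)^{d/2+\gamma},\qquad 0\le s<t\le T,\quad t-s\le1.
\end{equation}
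If $w$ satisfies \eqref{H}, then so does $\sigma w$ for every $\sigma\ne0$, by a covering argument. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $w$ satisfy \eqref{H}, and let $u\in L^\infty_{loc}([0,\infty);L^p(\Omega))$ be divergence free, with $d<p\le\infty$. Then for every $0\le n_{in}\in L^1\cap L^\infty$ and every Lipschitz $c_{in}$, the solution to \eqref{PKS} is global in time.

Suppose also that $\lambda>0$, $c_{in}\in L^\infty$, $u\in L^\infty(0,\infty;L^p)$, and that $\gamma,\Gamma$ do not depend on $T$. Then
\[
\limsup_{t\to\infty}\big(\norm{n(t)}_\infty+\norm{\na c(t)}_\infty\big)\le C,
\]
where $C$ depends on the initial data only through $M$.
\end{theorem}

The hypothesis is generic, and its exponent cannot be lowered. Let $B^H$ denote fractional Brownian motion in $\rr^d$.

\begin{theorem}\label{thm:paths}
(i) If $H<1/d$ and $f$ is any fixed continuous path, then $f+B^H$ almost surely satisfies \eqref{H}. In particular, almost every continuous path does, in the sense of prevalence \cite{HSY}.

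(ii) Let $\Omega=\Torus^{d-2}\times\rr^2$, $u=0$, $\ep=1$ and $\lambda=0$. For every $\gamma<0$, and also for $\gamma=0$ if $d=2$, there is a continuous path obeying the inequality \eqref{H} for which some solution blows up in finite time.

(iii) In the setting of (ii), let $d=2$, $w=\sigma B^H$ with $\sigma\neq0$, and $M>8\pi$. Put $Y=1+\norm{\na c}_\infty+\norm{n}_\infty^{1/2}$. If $H<1/2$, then almost surely there is a $C$ such that $Y(t)\le CY(0)$ for $t\le1$ and all solutions of mass at most $M$. If $H\ge1/2$, then almost surely there is no such $C$.
\end{theorem}

Next we let the cells drive the fluid through a force field $F\in L^\infty(\Omega;\rr^d)$, such as gravity:
\begin{equation}\label{NS}
\pa_tu+u\cdot\na u+\na\pi=\de u+nF,\qquad\na\cdot u=0,\qquad u(0)=u_{in}.
\end{equation}
Without slip, and away from strong background flows, global boundedness is known in bounded planar domains for $M<4\pi$ \cite{DWZ}. In 3D the version with an elliptic chemical equation blows up \cite{LZ}.

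\begin{theorem}\label{thm:NS}
Let $n_{in},c_{in}$ be as in Theorem \ref{thm:main}, and let $u_{in}\in L^2$ be divergence free.

(i) Let $d=2$ and $u_{in}\in L^4$, and let $w$ satisfy \eqref{H}. Then \eqref{PKS}, \eqref{NS} has a unique global mild solution with $n\in L^\infty_{loc}(L^1\cap L^\infty)$, $\na c\in L^\infty_{loc}L^\infty$ and $u\in L^\infty_{loc}(L^2\cap L^4)$.

(ii) Let $\Omega=\Torus^3$. Suppose that for every $T$ there is a $\Gamma$ such that
\begin{equation}\label{H3}
\big|\{s\in I:\ w_s\in B(z,r)\}\big|\le\Gamma r^{4-1/50}
\end{equation}
for all $z$ and all intervals $I\subset[0,T]$ with $|I|\le r\le1$. Then \eqref{PKS}, \eqref{NS} has a global weak solution in which $u$ is a Leray-Hopf velocity and $n,c\in L^\infty((0,T)\times\Torus^3)$ for every $T$. Condition \eqref{H3} holds almost surely for $f+\sigma B^H$ if $\sigma\ne0$ and $H<1/150$, and hence for almost every continuous path.
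\end{theorem}

Finally, planar Brownian motion $W$ just fails \eqref{H}. For $w=\sigma W$, equation \eqref{PKSn} contains the Stratonovich transport noise $\sigma\na n\circ dW$.

\begin{theorem}\label{thm:BM}
Let $d=2$, $u=0$ and $w=\sigma W$. There is a $\sigma_0=\sigma_0(M,\ep)$ such that, for each $\sigma\ge\sigma_0$ and each pair $n_{in},c_{in}$ as in Theorem \ref{thm:main} with mass at most $M$, the solution is global with probability one.
\end{theorem}

Some comments on these results follow.

\begin{rmk}
A translation mixes nothing, so enhanced dissipation plays no role. The path instead smears the chemical emitted by a cell over a region much larger than the diffusive length. After one Duhamel formula is inserted into the other, conservation of mass turns the estimate of $\norm{\na c}_\infty$ into a \emph{linear} Volterra inequality with kernel $Mm(s,t)(t-s)^{-d/2-1}$. Condition \eqref{H} makes this kernel integrable. For $w=0$ it is integrable only if $d=1$, where global existence is known; see e.g. \cite{TT}.
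\end{rmk}

\begin{rmk}
That irregular translations regularize transport is a known principle \cite{FGP},\cite{CG}. Its formulations through prevalence and occupation measures are due to \cite{GG},\cite{HP}. The occupation estimate in the appendix uses the classical moment method \cite{Pitt},\cite{GH}. A uniform noise acting on all unknowns can be removed by a change of frame, and so cannot prevent blow-up. Here it acts on only one of the two.
\end{rmk}

\begin{rmk}
The relative motion is therefore essential, and we claim nothing new for $w=0$, which is the case studied in \cite{He18}. The velocity $\dot w$ is a distribution in time; Remark \ref{rmk:smooth} treats smooth approximations. We do not prove finite time blow-up for $B^H$ with $H\ge1/d$. Theorem \ref{thm:NS}(ii) asserts neither uniqueness nor regularity of the velocity, and its exponent $1/50$ is not optimized.
\end{rmk}

\subsection{Notations}
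\subsubsection{Miscellaneous}
We write $X\lesssim Y$ for $X\le CY$. Unless stated otherwise, $C$ depends only on $d,p,\ep$. We set $\Torus=\rr/2\pi\mathbb Z$. Balls $B(z,r)$ and the length $|x|$ of $x\in\Omega$ refer to the distance of $\Omega$. Throughout,
\[
b:=u+\na c,\qquad\beta:=\frac12-\frac d{2p}>0.
\]

\subsubsection{Solution operators}
Let $g_t$ be the heat kernel of $\Omega$. The linear evolutions of the cells and of the chemical are
\[
S_{t,s}f(x):=(g_{t-s}*f)(x-w_t+w_s),\qquad P_tf:=e^{-\lambda t/\ep}g_{t/\ep}*f.
\]

\subsubsection{Functional spaces}
The norm of $L^q(\Omega)$ is $\norm{\cdot}_q$, and $L^r_tL^q_x$ is the mixed space-time space. For $t$ in a bounded interval and $q\le r$,
\begin{equation}\label{heat}
|\na^jg_t(x)|\lesssim t^{-\frac{d+j}2}e^{-|x|^2/8t},\qquad\norm{\na^jg_t*f}_r\lesssim t^{-\frac j2-\frac d2(\frac1q-\frac1r)}\norm{f}_q.
\end{equation}

Section 2 reduces Theorem \ref{thm:main} to two estimates, which are proved in Sections 3 and 4. Section 5 treats the Navier-Stokes coupling and Section 6 the Brownian case. Theorem \ref{thm:paths} is proved in the appendix.

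\section{Bootstrap}
A solution is a pair with $n\in L^\infty_{loc}(L^1\cap L^\infty)$ and $\na c\in L^\infty_{loc}L^\infty$ that satisfies, for $0\le t_1\le t$,
\begin{subequations}\label{mild}
\begin{align}
n(t)&=S_{t,t_1}n(t_1)-\int_{t_1}^tS_{t,s}\na\cdot(nb)(s)\,ds,\label{mildn}\\
c(t)&=P_{t-t_1}c(t_1)+\int_{t_1}^tP_{t-s}\big(\ep^{-1}n-u\cdot\na c\big)(s)\,ds.\label{mildc}
\end{align}
\end{subequations}
Translations preserve every $L^q$ norm. Hence \eqref{heat} and the usual contraction argument for $(n,\na c)$ give a unique local solution, with estimates independent of $w$. The function $n(t,x+w_t)$ solves a linear Fokker-Planck equation with drift in $L^\infty_t(L^p+L^\infty)$, so $n\ge0$ and $\norm{n(t)}_1=M$. If the maximal existence time $T_\star$ is finite, then $\norm{n}_\infty+\norm{\na c}_\infty\to\infty$ as $t\to T_\star$. Both norms are continuous on $[0,T_\star)$.

The proofs rest on the following two bounds, which hold for every continuous $w$.

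\begin{pro}\label{prop}
Let $t_1<t_2<T_\star$ and $h=t_2-t_1$. Assume that $\norm{u}_p\le U$ and $\norm{\na c}_\infty\le L$ on $[t_1,t_2]$.

(1) Chemical gradient estimate: if $h\le1$, then
\begin{equation}\label{ctrl:c}
\begin{aligned}
\norm{\na c(t_2)-\na P_hc(t_1)}_\infty\lesssim{}&h^\beta UL+\min\Big\{h^{1/2}\norm{n(t_1)}_\infty,\ \frac{M\,m(t_1,t_2)}{h^{(d+1)/2}}\Big\}\\
&+\int_{t_1}^{t_2}\min\Big\{\norm{nb(s)}_\infty,\ \frac{m(s,t_2)\norm{nb(s)}_1}{(t_2-s)^{d/2+1}}\Big\}\,ds.
\end{aligned}
\end{equation}

(2) $L^\infty$ control of the density: with $\ell=1+L+U^{1/(2\beta)}$ and $K=K(d,p)$,
\begin{equation}\label{ctrl:n}
\norm{n(t_2)}_\infty\le\begin{cases}\max\{2\norm{n(t_1)}_\infty,\,KM\ell^d\}&\text{for every }h,\\ KM\ell^d&\text{if }h\ge\ell^{-2}.\end{cases}
\end{equation}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $T$, let $U$ bound $\norm{u}_p$ on $[0,T]$, and put $L(t)=\sup_{[0,t]}\norm{\na c}_\infty$ for $t<\min\{T,T_\star\}$. H\"older's inequality gives
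\[
\norm{nb}_1\le M\norm{\na c}_\infty+UM^{1-1/p}\norm{n}_\infty^{1/p}.
\]
By \eqref{H}, the terms of \eqref{ctrl:c} that contain $\norm{\na c}_\infty$ have a total coefficient of at most $C(h^\beta U+M\Gamma h^\gamma/\gamma)$. Fix $h\in(0,1]$ so that this is at most $1/2$. The choice involves the data only through $M$. Apply \eqref{ctrl:c} on $[t_1,t]$ with $t_1=(t-h)_+$:
\begin{equation}\label{key}
\norm{\na c(t)}_\infty\le\norm{\na P_{t-t_1}c(t_1)}_\infty+D(t)+\frac12\sup_{[t_1,t]}\norm{\na c}_\infty+C\sup_{[t_1,t]}\norm{n}_\infty^{1/p}.
\end{equation}
Here $C$ now depends also on $M,U,\Gamma,\gamma$. We may take $D(t)=C\norm{n_{in}}_\infty$ for $t\le h$. For $t>h$ we may take $D(t)=Ch^{(1-d)/2}$, because $m(t_1,t)\le h$.

By \eqref{ctrl:n}, $\norm{n(t)}_\infty\le C'(1+L(t))^d$, where $C'$ denotes constants that depend on the data as well. Therefore
\[
L(t)\le L((t-h)_+)+\tfrac12L(t)+C'(1+L(t))^{d/p}.
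\]
Since $d/p<1$, this gives $L(t)\le4L((t-h)_+)+C'$. After finitely many iterations we find that $L$, and hence $\norm{n}_\infty$, is bounded on $[0,\min\{T,T_\star\})$. Thus $T_\star=\infty$.

Now make the additional assumptions, so that $h$ is independent of $T$. Write $c=c^{(1)}+c^{(2)}$, where $c^{(1)}$ solves \eqref{PKSc} with datum $c_{in}$ and without the source $n$. The maximum principle and $\na\cdot u=0$ give
\[
\norm{c^{(1)}(t)}_\infty\le e^{-\lambda t/\ep}\norm{c_{in}}_\infty,\qquad\norm{c^{(2)}(t)}_1\le M/\lambda.
\]
By \eqref{heat}, for $t>h$ the first term on the right of \eqref{key} is at most $C(h)(e^{-\lambda t_1/\ep}\norm{c_{in}}_\infty+M/\lambda)$. Hence
\begin{equation}\label{unif}
L(t)\le\tfrac12L(t)+C'(1+L(t))^{d/p},
\end{equation}
and $\bar L:=\limsup_{t\to\infty}\norm{\na c(t)}_\infty$ is finite. The second line of \eqref{ctrl:n} gives $\limsup\norm{n(t)}_\infty\le KM(1+\bar L+U^{1/(2\beta)})^d$. Taking the upper limit in \eqref{key}, we obtain $\bar L\le\frac12\bar L+C(1+\bar L)^{d/p}$, with a constant that involves the data only through $M$. This proves the theorem.
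\end{proof}

\begin{rmk}\label{rmk:smooth}
Reflecting a path that satisfies \eqref{H} on $[0,1]$ and extending it periodically gives a path $w$ with $\gamma,\Gamma$ independent of $T$. Let $u=0$ and $\lambda>0$, and replace $w$ by a smooth periodic path within distance $\sqrt{h_0}$ of it. Then \eqref{H} holds with $C\Gamma$ for $t-s\ge h_0$. The remaining part of the integral in \eqref{ctrl:c} adds at most $C'h_0(1+L(t))^{d+1}$ to \eqref{unif}. By continuity of $L$, the solution is still global and bounded if $h_0$ is small in terms of $\norm{n_{in}}_{L^1\cap L^\infty}$ and $\norm{c_{in}}_{W^{1,\infty}}$.
\end{rmk}

\section{Chemical gradient estimate \eqref{ctrl:c}}
Up to the factor $\ep^{-1}$, the chemical present at time $t$ due to cells that move freely from time $s$ is described by
\[
R_{t,s}:=\int_s^tP_{t-\tau}S_{\tau,s}\,d\tau.
\]

\begin{lem}\label{lem:R}
For $0<t-s\le1$ and $j=1,2$,
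\[
\norm{\na^jR_{t,s}f}_\infty\lesssim\min\Big\{(t-s)^{1-j/2}\norm{f}_\infty,\ \frac{m(s,t)}{(t-s)^{(d+j)/2}}\norm{f}_1\Big\}.
\]
\end{lem}

\begin{proof}
Let $r=\sqrt{t-s}$. Heat operators commute with translations, so $\na^jR_{t,s}$ is convolution with
\[
\mathcal K(x)=\int_s^te^{-\lambda(t-\tau)/\ep}\,\na^jg_{a(\tau)}(x-w_\tau+w_s)\,d\tau,\qquad a(\tau)=\frac{t-\tau}\ep+\tau-s.
\]
The total diffusion time $a(\tau)$ is comparable to $r^2$ for every emission time $\tau\in[s,t]$. Thus $\norm{\mathcal K}_1\lesssim r^{2-j}$, which is the first bound.

For the second, let $z=x+w_s$. For each integer $i\ge1$, the ball $B(z,ir)$ is covered by $Ci^d$ balls of radius $r$. The path therefore spends a time at most $Ci^dm(s,t)$ in it during $[s,t]$. By \eqref{heat},
\[
|\mathcal K(x)|\lesssim r^{-d-j}\int_s^te^{-|z-w_\tau|^2/Cr^2}d\tau\lesssim r^{-d-j}m(s,t)\sum_{i\ge1}i^de^{-(i-1)^2/C}\lesssim r^{-d-j}m(s,t).\qedhere
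\]
\end{proof}

Insert \eqref{mildn} into \eqref{mildc} and exchange the two time integrals. Fubini's theorem applies because $nb$ is bounded in $L^p$ and
\[
\norm{\na P_{t-\tau}S_{\tau,s}\na\cdot f}_\infty\lesssim(t-\tau)^{-1/2}(\tau-s)^{\beta-1}\norm{f}_p.
\]
We obtain the identity
\[
\na c(t_2)-\na P_hc(t_1)=-\int_{t_1}^{t_2}\na P_{t_2-s}(u\cdot\na c)(s)\,ds+\frac1\ep\na R_{t_2,t_1}n(t_1)-\frac1\ep\int_{t_1}^{t_2}\na R_{t_2,s}\na\cdot(nb)(s)\,ds.
\]
By \eqref{heat}, the first term is $O(h^\beta UL)$ in $L^\infty$. Lemma \ref{lem:R} with $j=1$ bounds the second term, and with $j=2$ the third. This proves \eqref{ctrl:c}.

\section{Uniform $L^\infty$ control \eqref{ctrl:n}}
Let $[s',s]\subset[t_1,t_2]$ have length at most $a\le1$. By \eqref{heat}, the integral in \eqref{mildn} over this interval is bounded in $L^\infty$ by $C(La^{1/2}+Ua^\beta)\sup_{[s',s]}\norm{n}_\infty$. Take $a=a_0\ell^{-2}$ with $a_0=a_0(d,p)\le1$ small. Then
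\begin{equation}\label{short}
\norm{n(s)}_\infty\le\norm{S_{s,s'}n(s')}_\infty+2^{-d-1}\sup_{[s',s]}\norm{n}_\infty.
\end{equation}
If $h\le a$, we choose $s'=t_1$ and take the supremum over $s$. This gives $\norm{n(t_2)}_\infty\le2\norm{n(t_1)}_\infty$.

If $h\ge a$, let $s_0=t_2-a$ and $Z=\sup_{s_0\le s\le t_2}(s-s_0)^{d/2}\norm{n(s)}_\infty$. Use \eqref{short} with $s'=(s_0+s)/2$, together with the $L^1$-$L^\infty$ bound in \eqref{heat}. The result is $Z\le CM+2^{-d/2-1}Z$. Hence $\norm{n(t_2)}_\infty\le2CMa^{-d/2}=KM\ell^d$. This proves \eqref{ctrl:n} and completes the proof of Proposition \ref{prop}.

\section{Coupling with the Navier-Stokes equations}
We write $\mathbb P$ for the Leray projection.

\subsection{Two dimensions}
The contraction argument of Section 2, with $p=4$, extends to the additional unknown $u\in L^\infty_t(L^2\cap L^4)$, because
\[
\norm{e^{t\de}\mathbb P\na\cdot f}_q\lesssim t^{-1+1/q}\norm{f}_2,\qquad\norm{e^{t\de}\mathbb Pf}_q\lesssim t^{-1+1/q}\norm{f}_1,\qquad q=2,4.
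\]
These follow from \eqref{heat} and the $L^2$ boundedness of $\mathbb P$. Suppose that the maximal time $T_\star$ is finite. We show that $u$ is bounded in $L^2\cap L^4$ on $[0,T_\star)$. Theorem \ref{thm:main} then bounds $n$ and $\na c$, which is a contradiction and proves Theorem \ref{thm:NS}(i). In this subsection constants may depend on the data, $F$ and $T_\star$.

Since $\norm{nF}_1\lesssim M$, the field $z(t)=\int_0^te^{(t-s)\de}\mathbb P(nF)\,ds$ is bounded in $L^2\cap L^4$. The difference $v=u-z$ solves $\pa_tv-\de v=-\mathbb P\na\cdot(u\otimes u)$. Using $\norm{v}_4^2\lesssim\norm{v}_2\norm{v}_{H^1}$, we get
\[
\frac12\frac d{dt}\norm{v}_2^2+\norm{\na v}_2^2=\int(u\cdot\na v)\cdot z\le(\norm{v}_4+\norm{z}_4)\norm{\na v}_2\norm{z}_4\le\frac12\norm{\na v}_2^2+C(1+\norm{v}_2^2).
\]
Thus $u$ is bounded in $L^2$, and $y(t)=\norm{u(t)}_4$ belongs to $L^4(0,T_\star)$. For $t_1\le t<T_\star$, Duhamel's formula gives
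\begin{equation}\label{y}
y(t)\le y(t_1)+C+C\int_{t_1}^t(t-s)^{-3/4}y(s)^2\,ds.
\end{equation}
By the Hardy-Littlewood-Sobolev inequality, the last term has $L^{16}(t_1,t_2)$ norm at most $C\norm{y}_{L^4(t_1,t_2)}\norm{y}_{L^{16}(t_1,t_2)}$. For $t_1$ close to $T_\star$ it can be absorbed, uniformly in $t_2<T_\star$. So $y\in L^{16}(t_1,T_\star)$. Since $t^{-3/4}\in L^{8/7}_{loc}$, H\"older's inequality in \eqref{y} now shows that $y$ is bounded.

\subsection{Three dimensions}
A Leray-Hopf velocity is too rough for Theorem \ref{thm:main}, and we have no bound on $\norm{\na c}_\infty$. We instead average the drift $b$ along the path.

Following Leray \cite{Leray}, replace $u$ by its spatial mollification $v=\eta_\kappa*u$ in the three transport operators $u\cdot\na$. Since $\norm{v}_\infty\le C_\kappa\norm{u}_2$, the regularized system has a local solution with $u\in C_tL^2\cap L^2_tH^1$. It continues as long as $n$ is bounded: the energy estimate then bounds $v$, and \eqref{mildc} becomes a linear inequality for $\norm{\na c}_\infty$.

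Fix $T$, let $T'\le T$ be smaller than the maximal time, and put
\[
N:=1+\sup_{[0,T']}\norm{n}_\infty.
\]
Time norms are taken over $[0,T']$. Constants may depend on the data, the parameters, $F$, $T$ and $\Gamma$, but not on $\kappa$ or $T'$. We prove that $N\lesssim1$.

\textbf{First step: size of the drift.} We have $\norm{n}_{6/5}\lesssim N^{1/6}$. The $L^2$ estimates for $u$ and $c$, with $H^1\subset L^6$, give
\begin{equation}\label{energy}
\norm{u}_{L^\infty_tL^2_x}+\norm{\na u}_{L^2_{t,x}}+\norm{u}_{L^{10/3}_{t,x}}+\norm{\na c}_{L^2_{t,x}}\lesssim N^{1/6}.
\end{equation}
By Nash's estimate \cite{Nash}, the evolution operator of $\pa_t+v\cdot\na-\ep^{-1}\de$ maps $L^1$ to $L^\infty$ with norm $\lesssim(t-s)^{-3/2}$, uniformly in the divergence free field $v$. It therefore maps $L^1$ to $L^{5/2}$ with the integrable norm $\lesssim(t-s)^{-9/10}$. Hence $\norm{c(t)}_{5/2}\lesssim1$, and so $\norm{vc(t)}_{10/9}\lesssim N^{1/6}$.

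Write $v\cdot\na c=\na\cdot(vc)$ in \eqref{mildc}. Maximal regularity for the heat equation in $L^{20}_tL^{10/9}_x$ bounds the contribution of this term to $\na c$. The other contributions are bounded in $L^\infty_tL^1_x$. For $b=v+\na c$ we obtain
\begin{equation}\label{size}
\norm{b}_{L^{20}_tL^1_x}\lesssim N^{1/6}.
\end{equation}

\textbf{Second step: translations of the drift.} Extend $b$ by zero outside $[0,T']$. We claim that for every space-time shift $\zeta$ whose components are at most $\varrho\le1$ in size,
\begin{equation}\label{shift}
\norm{b(\cdot+\zeta)-b}_{L^1(\rr\times\Torus^3)}\lesssim\varrho^{1/2}N^{1/3}.
\end{equation}
By \eqref{energy}, $(\pa_t-\de)u=\mathbb P(nF-v\cdot\na u)$ is $O(N^{1/3})$ in $L^{5/4}_{t,x}\subset L^1_{t,x}$. Likewise $(\pa_t-\ep^{-1}\de)c$ is $O(N^{1/3})$ in $L^1_{t,x}$. So, for times up to $T'$, each of $u,v,c,\na c$ is the space-time convolution of a measure of total variation $O(N^{1/3})$, which includes the initial datum, with a kernel $G$ supported in $t>0$. The kernel is a heat kernel or its gradient, and satisfies
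\[
\norm{G(t)}_1\lesssim t^{-1/2},\qquad\norm{\na_{t,x}G(t)}_1\lesssim t^{-3/2}.
\]
Use the first bound for $t<2\varrho$ and the second for $t>2\varrho$. The shift then changes $G$ by $O(\varrho^{1/2})$ in $L^1$ on bounded time intervals. The cutoff at $T'$ adds $O(\varrho^{19/20}N^{1/6})$, by \eqref{size}. This proves \eqref{shift}.

\textbf{Third step: averaging along the path.} Let $f=|b|$, $0<h\le1$, $t\le T'$ and $t_1=(t-h)_+$. By \eqref{mildn},
\begin{equation}\label{kato}
\norm{n(t)}_\infty\le\norm{n_{in}}_\infty+CMh^{-3/2}+N\sup_xJ(x),\qquad J(x):=\int_{t_1}^t\!\int|\na g_{t-s}(y)|\,f(s,x+w_s-y)\,dy\,ds.
\end{equation}
Split $[t_1,t)$ into the intervals $I_r=\{s\ge t_1:\ r^2/4<t-s\le r^2\}$, with $r=2^{-j}\sqrt h$ and $j\ge0$. For $s\in I_r$, the function $|\na g_{t-s}|$ is dominated by a single $k_r$ with $\norm{k_r}_1\lesssim r^{-1}$ and $\norm{k_r}_\infty\lesssim r^{-4}$.

Set $\varrho=r^{10}N^{-2/3}$. Let $f_\varrho$ be the moving average of $f$ over space-time cubes of side $2\varrho$. By \eqref{shift}, $\norm{f-f_\varrho}_{L^1_{t,x}}\lesssim r^5$. So $f-f_\varrho$ contributes $O(r)$ to the integral over $I_r$.

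By \eqref{H3}, the graph of $w$ spends a time $O(\varrho^{4-1/50})$ in any such cube. For every $a\in\Torus^3$, Fubini's theorem and \eqref{size} therefore give
\[
\int_{I_r}f_\varrho(s,a+w_s)\,ds\lesssim\varrho^{-1/50}\int_{I_r+[-\varrho,\varrho]}\norm{f(s)}_1\,ds\lesssim\varrho^{-1/50}\,r^{19/10}N^{1/6}=r^{17/10}N^{9/50}.
\]
Multiplying by $\norm{k_r}_1$ and summing over $r$, we find $J\lesssim h^{7/20}N^{9/50}$.

Choose $h$ to be a small multiple of $N^{-18/35}$, so that $J\le1/2$. Then \eqref{kato} gives $N\lesssim1+N^{27/35}$. Hence $N\lesssim1$.

\textbf{Fourth step: passage to the limit.} The regularized solutions are thus global. On $[0,T]$, $n$ is bounded uniformly in $\kappa$, and so is $c$, by the maximum principle. By the second step and the Kolmogorov-Riesz theorem, $u,c,\na c$ converge strongly in $L^1((0,T)\times\Torus^3)$ for every $T$, along a sequence $\kappa\to0$. By \eqref{energy}, $u$ and $v$ converge strongly in $L^2_{t,x}$ to the same limit, which lies in $L^\infty_tL^2\cap L^2_tH^1$. We may also assume that $n$ converges weakly-$*$ in $L^\infty$.

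The products $nb$, $vc$ and $v\otimes u$ then converge weakly in $L^1$. So the limit solves \eqref{PKSc}, \eqref{NS} and the equation for $n(t,x+w_t)$ in the sense of distributions, with the given initial data. The work $\int_0^t\!\int nF\cdot u$ converges too, and the energy inequality follows by lower semicontinuity. Together with Lemma \ref{lem:fbm} below, which verifies \eqref{H3}, this proves Theorem \ref{thm:NS}(ii).

\section{The Brownian case}
Let $d=2$ and $u=0$, let $M\ge1$ be an upper bound for the mass, and fix $T$. Brownian motion has exceptionally slow stretches at arbitrarily small scales, during which the solution may grow. We show that it shrinks more often than it grows.

\subsection{Estimate on one time window}
This subsection is deterministic. By \eqref{mildc} and $\norm{\na g_s}_\infty\lesssim s^{-3/2}+1$, for $t_1\le T$ and $0<a\le1$ we have
\begin{equation}\label{old}
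\norm{\na P_ac(t_1)}_\infty\le D+C_0Ma^{-1/2},\qquad D:=\norm{\na c_{in}}_\infty+C_0M(T+1),
\end{equation}
with $C_0=C_0(\ep)\ge1$. Put $h(L)=2(8C_0M/L)^2$. Take any $L_0\ge8D$ with $h(L_0)\le1$, and define the inverse length scale
\[
\Lambda(t):=\max\Big\{L_0,\ \norm{\na c(t)}_\infty,\ \Big(\frac{\norm{n(t)}_\infty}{4KM}\Big)^{1/2}\Big\}.
\]

\begin{lem}\label{lem:window}
There is a $\theta=\theta(M,\ep)>0$ with the following property. Let $t_1\le T$ with $t_1<T_\star$, and set $L=\Lambda(t_1)$ and $t_2=t_1+h(L)$. If $m(t_1,t_2)\le\theta h(L)$, then $t_2<T_\star$, $\Lambda<2L$ on $[t_1,t_2]$, and $\Lambda(t_2)\le\max\{L_0,L/2\}$.
\end{lem}

\begin{proof}
Constants here depend on $M$ and $\ep$. Let $t=t_1+a\le t_2$, and suppose that $\Lambda\le2L$ on $[t_1,t]$. Every subinterval of $[t_1,t_2]$ has $m\le m(t_1,t_2)\lesssim\theta L^{-2}$. By \eqref{ctrl:c},
\[
\norm{\na c(t)-\na P_ac(t_1)}_\infty\lesssim\min\Big\{a^{1/2}L^2,\frac{\theta}{a^{3/2}L^2}\Big\}+\int_0^\infty\min\Big\{L^3,\frac\theta{Ls^2}\Big\}ds\lesssim(\theta^{1/4}+\theta^{1/2})L.
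\]
Choose $\theta$ so that the left side is at most $L/8$. Since $\norm{\na P_ac(t_1)}_\infty\le L$, we get $\norm{\na c}_\infty\le9L/8$. Then \eqref{ctrl:n} gives $\norm{n}_\infty\le8KML^2$. Thus the hypothesis $\Lambda\le2L$ improves to $\Lambda\le\sqrt2L$. By continuity, the solution exists and obeys these bounds on all of $[t_1,t_2]$.

On the second half of the window, \eqref{old} gives $\norm{\na P_ac(t_1)}_\infty\le L/4$, so $\norm{\na c}_\infty\le L/2$. This half has length at least $(L/2)^{-2}$, and $L/2\ge1$. The second line of \eqref{ctrl:n} yields $\norm{n(t_2)}_\infty\le4KM(L/2)^2$.
\end{proof}

\subsection{Long time estimate}
Let $w=\sigma W$. For $I=[0,h]$ we have
\[
m(0,h)^2\le\iint_{I\times I}\mathbf 1\{\operatorname{dist}_\Omega(w_s,w_{s'})\le2\sqrt h\}\,ds\,ds'.
\]
The event in braces forces the Euclidean length of $w_s-w_{s'}$ to be at most $2\sqrt h$ or at least $\pi$. Its probability is therefore at most $\sigma^{-1}(2h/|s-s'|)^{1/2}+\sigma^2h$. If $h\le\sigma^{-3}$, it follows that $\mathbf E\,m(0,h)^2\le5h^2/\sigma$.

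Set $\sigma_0=20/\theta^2$, let $\sigma\ge\sigma_0$, and increase $L_0$ so that $h(L_0)\le\sigma^{-3}$. Chebyshev's inequality gives
\begin{equation}\label{good}
\mathbf P\big(m(0,h)\le\theta h\big)\ge3/4\qquad\text{for all }h\le h(L_0).
\end{equation}

The solution is adapted to the Brownian filtration $(\mathcal F_t)$. Define stopping times by $\tau_0=0$ and
\[
L_{(j)}:=\Lambda(\tau_j),\qquad\tau_{j+1}:=\min\big\{\tau_j+h(L_{(j)}),\ \inf\{t>\tau_j:\ \Lambda(t)=2L_{(j)}\}\big\}.
\]
The function $\Lambda$ is continuous, and it is unbounded near $T_\star$ if $T_\star<\infty$. Hence every $\tau_j$ is smaller than $T_\star$, and $L_{(j+1)}\le2L_{(j)}$. Consider the events
\[
E_j:=\{\tau_j>T\}\cup\big\{L_{(j+1)}\le\max\{L_0,L_{(j)}/2\}\big\}\in\mathcal F_{\tau_{j+1}}.
\]
The quantity $m$ depends only on the increments of $w$. So the strong Markov property, \eqref{good} and Lemma \ref{lem:window} give $\mathbf P(E_j\mid\mathcal F_{\tau_j})\ge3/4$. By the strong law for bounded martingale differences, almost surely the indices $j$ for which $E_j$ occurs have lower density at least $3/4$.

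Suppose that this holds and that $T_\star\le T$. Then $\tau_j\le T$ for all $j$. If $L_{(j)}>L_0$ for all large $j$, then the sequence is at least halved on a set of steps of lower density $3/4$, and at most doubled on the others. It would tend to zero, which is impossible. So $L_{(j)}=L_0$ infinitely often.

For each such $j$, the local estimates from \eqref{mild} bound $\tau_{j+1}-\tau_j$ below by a positive constant independent of $j$ and $w$. Hence $\tau_j\to\infty$, a contradiction. Thus $\mathbf P(T_\star\le T)=0$. Since $\sigma_0$ does not depend on $T$, Theorem \ref{thm:BM} follows.

\appendix
\section{Appendix}

\begin{lem}\label{lem:fbm}
Let $B$ be fractional Brownian motion in $\rr^q$ with $qH<1$. Let $f$ be a continuous path, and let $\delta,T>0$. Almost surely there is a $\Gamma$ such that
\[
\big|\{s\in I:\ |f_s+B_s-z|\le r\}\big|\le\Gamma r^{q-\delta}|I|^{1-qH-\delta}
\]
for all $z\in\rr^q$, all $0<r\le1$ and all intervals $I\subset[0,T]$ with $0<|I|\le1$.
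\end{lem}

\begin{proof}
In the filtration of the moving average representation \cite{MVN}, the law of $B_t$ given the past at time $s$ is Gaussian with covariance $c_H(t-s)^{2H}\mathrm{Id}$. So the conditional probability that $f_t+B_t$ lies in a cube $Q$ of side $r$ is at most $Cr^q(t-s)^{-qH}$.

Let $X$ be the time spent in $Q$ during $I$. Write $X^j$ as $j!$ times an integral over ordered times, and condition successively. This gives $\mathbf EX^j\le j!\,\mu^j$ with $\mu=Cr^q|I|^{1-qH}$. Hence $\mathbf P(X>2\mu y)\le2e^{-y}$.

Apply this with $y=2^{\delta(i+l)}$ to the dyadic intervals of length $2^{-i}$ in $[0,T+1]$ and the dyadic cubes of side $2^{-l}$ in $[-R,R]^q$, where $R\in\mathbb N$. There are $O(2^{i+ql})$ such pairs, so the probabilities are summable over $i,l\ge0$. By the Borel-Cantelli lemma, for each $R$ the bound $X\le2\mu y$ fails for only finitely many pairs, and these are absorbed into $\Gamma$. Finally, take $R$ larger than the supremum of $|f+B|$ on $[0,T+1]$. A general interval and a general ball are covered by boundedly many dyadic ones of comparable size.
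\end{proof}

On $[0,T]$ a continuous path visits only finitely many fundamental domains of $\Omega$. So the lemma also holds for balls of $\Omega$, and for nonzero multiples of the path. With $q=3$ and $3H+2\delta<1/50$ it gives \eqref{H3}.

\begin{proof}[Proof of Theorem \ref{thm:paths}]
(i) Take $q=d$ and $r=|I|^{1/2}$ in Lemma \ref{lem:fbm}. This gives \eqref{H} with $\gamma=1-dH-3\delta/2$, which is positive for small $\delta$. Since $f$ is arbitrary, the law of $B^H$ witnesses prevalence.

(ii) We use \cite[Theorem 1.1]{Schweyer}. For each $\alpha>0$ it provides a radial solution $(\bar n,\bar c)$ on $\rr^2$, with $\ep=1$, $\lambda=0$ and no advection, whose mass lies in $(8\pi,8\pi+\alpha)$ and for which $\norm{\bar n(t)}_\infty\to\infty$ at a finite time $T_b$. Locally uniformly on $[0,T_b)$, $\bar n$ is bounded in $L^1\cap H^2$ and $\de\bar c$ is bounded in $L^2$. By radial symmetry $\na\bar c$ is then bounded, so this is a solution in our sense.

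If $d=2$, take $w=0$, for which $m(s,t)=t-s$. If $d\ge3$, let $w$ be a $(d-2)$-dimensional fractional Brownian path in the periodic directions. The pair $(\bar n,\bar c)$, extended to be constant in those directions, still solves \eqref{PKS}. Lemma \ref{lem:fbm} with $q=d-2$ gives the inequality \eqref{H} with $\gamma=-(d-2)H-3\delta/2$. This is arbitrarily close to $0$.

(iii) Let $H<1/2$. By (i), $m(s,t)\le\theta(t-s)$ on all sufficiently short subintervals of $[0,2]$. Take $T=1$ and $L_0=C(1+\norm{\na c_{in}}_\infty)$ in Section 6, with $C=C(M,w)$ large. Then Lemma \ref{lem:window} applies to every window, so $\Lambda\le2\Lambda(0)$ on $[0,1]$. The bound follows, since $Y\lesssim\Lambda$ and $\Lambda(0)\lesssim Y(0)$ with constants depending on $M$ and $w$.

Let $H\ge1/2$, and put $w^r_t=w_{r^2t}/r$. Almost surely $w^r\to0$ uniformly on $[0,T_b]$ along some sequence $r\to0$. For $H>1/2$ this follows from H\"older continuity, and for $H=1/2$ from scaling and Blumenthal's zero-one law.

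Let $(n^r,c^r)$ be the solution with path $w^r$ and the initial data of $(\bar n,\bar c)$, where $\alpha<M-8\pi$. The function $\bar n(0)$ is integrable and uniformly continuous, and $\norm{\na g_t(\cdot+z)-\na g_t}_1\lesssim|z|^{1/2}t^{-3/4}$. So \eqref{mild} and Gronwall's inequality show that, for every $t'<T_b$, the solution exists on $[0,t']$ for small $r$ in the sequence, and $n^r\to\bar n$ uniformly there.

The pair $r^{-2}n^r(t/r^2,x/r)$, $c^r(t/r^2,x/r)$ solves \eqref{PKS} with the path $w$ and has mass less than $M$. For this pair, $rY(0)$ is bounded, while $rY(r^2t')\ge\norm{n^r(t')}_\infty^{1/2}$. Letting $r\to0$ and then $t'\to T_b$ shows that no constant $C$ exists.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH} J.~Bedrossian and S.~He. Suppression of blow-up in Patlak-Keller-Segel via shear flows. \emph{SIAM J. Math. Anal.}, 49, 2017.
\bibitem{CC} V.~Calvez and L.~Corrias. The parabolic-parabolic Keller-Segel model in $\rr^2$. \emph{Commun. Math. Sci.}, 6, 2008.
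\bibitem{CG} R.~Catellier and M.~Gubinelli. Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.}, 126, 2016.
\bibitem{CCWZ} X.~Chen, S.~Cui, W.~Wang and Y.~Zhang. Blow-up suppression for the 2D parabolic-parabolic Patlak-Keller-Segel-Navier-Stokes system. arXiv:2610.41507.
\bibitem{CZ} Y.~Chen and T.~Zhang. Global well-posedness and asymptotic extinction for Keller-Segel systems with superlinear noise. arXiv:2610.36485.
\bibitem{DWZ} L.~Du, Y.~Wang and Y.~Zhang. On the optimal mass threshold for the two-dimensional Keller-Segel system coupled to the Navier-Stokes equations. arXiv:2611.09160.
\bibitem{FGL} F.~Flandoli, L.~Galeati and D.~Luo. Delayed blow-up by transport noise. \emph{Comm. Partial Differential Equations}, 46, 2021.
\bibitem{FGP} F.~Flandoli, M.~Gubinelli and E.~Priola. Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.}, 180, 2010.
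\bibitem{GG} L.~Galeati and M.~Gubinelli. Noiseless regularisation by noise. \emph{Rev. Mat. Iberoam.}, 38, 2022.
\bibitem{GH} D.~Geman and J.~Horowitz. Occupation densities. \emph{Ann. Probab.}, 8, 1980.
\bibitem{HP} F.~Harang and N.~Perkowski. $C^\infty$-regularization of ODEs perturbed by noise. \emph{Stoch. Dyn.}, 21, 2021.
\bibitem{He18} S.~He. Suppression of blow-up in parabolic-parabolic Patlak-Keller-Segel via strictly monotone shear flows. \emph{Nonlinearity}, 31, 2018.
\bibitem{He25} S.~He. Time-dependent flows and their applications in parabolic-parabolic Patlak-Keller-Segel systems. Part I: Alternating flows. \emph{J. Funct. Anal.}, 2025.
\bibitem{HKY} Z.~Hu, A.~Kiselev and Y.~Yao. Suppression of chemotactic singularity by buoyancy. \emph{Geom. Funct. Anal.}, 2025. arXiv:2305.01036.
\bibitem{HSY} B.~Hunt, T.~Sauer and J.~Yorke. Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces. \emph{Bull. Amer. Math. Soc.}, 27, 1992.
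\bibitem{IXZ} G.~Iyer, X.~Xu and A.~Zlato\v s. Convection-induced singularity suppression in the Keller-Segel and other non-linear PDEs. \emph{Trans. Amer. Math. Soc.}, 374, 2021.
\bibitem{KS} E.~F. Keller and L.~Segel. Model for chemotaxis. \emph{J. Theor. Biol.}, 30, 1971.
\bibitem{KSar} A.~Kiselev and N.~A. Sarsam. A Nash stratification inequality and global regularity for a chemotaxis-fluid system on general 2D domains. arXiv:2603.11508.
\bibitem{KX} A.~Kiselev and X.~Xu. Suppression of chemotactic explosion by mixing. \emph{Arch. Ration. Mech. Anal.}, 222, 2016.
\bibitem{KT} F.~Kong and K.~Tawri. Suppression of blow-up in two-dimensional Keller-Segel systems by stochastic Couette flows. arXiv:2609.25551.
\bibitem{Leray} J.~Leray. Sur le mouvement d'un liquide visqueux emplissant l'espace. \emph{Acta Math.}, 63, 1934.
\bibitem{LZ} Z.~Li and T.~Zhou. Finite-time blowup for Keller-Segel-Navier-Stokes system in three dimensions. arXiv:2404.17228.
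\bibitem{MVN} B.~Mandelbrot and J.~Van Ness. Fractional Brownian motions, fractional noises and applications. \emph{SIAM Rev.}, 10, 1968.
\bibitem{MN} J.~Mu\~noz-Garc\'ia and Z.~Neufeld. Aggregation of chemotactic organisms in a differential flow. arXiv:0901.1831.
\bibitem{Nash} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.}, 80, 1958.
\bibitem{Patlak} C.~S. Patlak. Random walk with persistence and external bias. \emph{Bull. Math. Biophys.}, 15, 1953.
\bibitem{Pitt} L.~Pitt. Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.}, 27, 1978.
\bibitem{Schweyer} R.~Schweyer. Stable blow-up dynamic for the parabolic-parabolic Patlak-Keller-Segel model. arXiv:1403.4975.
\bibitem{TT} D.~Talay and M.~Toma\v sevi\'c. A new McKean-Vlasov stochastic interpretation of the parabolic-parabolic Keller-Segel model: the one-dimensional case. \emph{Bernoulli}, 26, 2020.
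\bibitem{WWX} Y.~Wang, M.~Winkler and Z.~Xiang. The fast signal diffusion limit in Keller-Segel(-fluid) systems. arXiv:1805.05263.
\bibitem{Winkler} M.~Winkler. Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller-Segel system. \emph{J. Math. Pures Appl.}, 100, 2013.
\bibitem{ZZZ} L.~Zeng, Z.~Zhang and R.~Zi. Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Couette flow. \emph{J. Funct. Anal.}, 280, 2021.
\end{thebibliography}

\end{document}
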